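\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[capitalise,nameinlink,noabbrev]{cleveref}
\setlist[enumerate]{itemsep=\smallskipamount,parsep=0pt,label={\rm \roman*)}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{Merkle Puzzles for Many Parties:\\ $n^{5/3}$ Security Without Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $K$-party non-interactive key exchange, every party broadcasts one message, all at the same time, and then all parties derive a common secret key. Suppose their only tool is a random oracle, which each may query $n$ times. For $K=2$, Merkle's puzzles force an eavesdropper to make about $n^2$ queries, and this is optimal [Barak--Mahmoody'09]. For $K\ge3$, the best known protocol forces $n^{K/(K-1)}$ queries [Afshar--Couteau--Mahmoody--Sadeghi'23]. It has been open whether that exponent is optimal, even for three parties.

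We show that it is not optimal for any $K\ge 3$. For every fixed $K$ we give a protocol that runs in time $\widetilde O(n)$ and forces $\widetilde\Omega(n^{5/3})$ queries. The exponent remains $5/3-o(1)$ for $K=n^{o(1)}$ parties. We also identify what held the earlier protocol back. If the parties make no queries after seeing the messages, then $K/(K-1)$ is the optimal exponent, for negligible error and polylogarithmic oracle output length.

Both results can be described by treating the eavesdropper as an algorithm that pays for queries to an unknown hypergraph, a view that Sheffield, Vassilevska Williams and Xi developed for black-box fine-grained reductions. The optimal exponent for unrestricted protocols now lies between $5/3$ and $2$; we do not determine it.
\end{abstract}

\section{Introduction}

One of the few tight results on the power of black-box cryptography concerns key exchange. Merkle \cite{Mer78} showed that two parties, each making $n$ queries to a random function, can agree in public on a key that takes about $n^2$ queries to recover. Impagliazzo and Rudich \cite{IR89} showed that no protocol achieves more than a polynomial gap. Barak and Mahmoody \cite{BM09} showed that $O(n^2)$ queries always suffice for an attack.

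Merkle's protocol can be run without interaction. Each party hashes a random subset of a domain of size $n^2$ and publishes the hashes, and the key is a point in both subsets. With interaction, such pairwise keys can be used to distribute a key to a larger group. Without interaction, even three parties are a challenge.

\begin{definition}\label{def:nike}
Let $\Or$ be a uniformly random function with $\lambda$-bit outputs. A \defn{$K$-party non-interactive key exchange} (NIKE) has two phases.
\begin{enumerate}
\item Each party uses private coins and queries to $\Or$ to compute one public message.
\item Each party reads all $K$ messages, may query $\Or$ again, and outputs a key.
\end{enumerate}
The \defn{error} is the probability that the keys are not all equal. An eavesdropper, Eve, sees the messages and has unlimited computation but a limited number of queries. Her \defn{advantage} is her advantage in distinguishing the key of party $0$ from a uniform string. The protocol is \defn{one-phase} if no queries are made in the second phase.
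\end{definition}

Afshar, Couteau, Mahmoody and Sadeghi \cite{ACMS23} extended Merkle's protocol to every constant $K$. Their key is a point lying in all $K$ random subsets. For such a point to exist, the domain must shrink to about $n^{K/(K-1)}$, and that is the security they obtain. In the other direction, the best known attack on arbitrary protocols is still the $O(n^2)$ attack of \cite{BM09}. This leaves the following question.

\begin{center}
{\em Question 1: Is $n^{K/(K-1)}$ the best security that a $K$-party NIKE can get from a random oracle?}
\end{center}

We answer Question 1 for every $K\ge3$. The answer is yes for one-phase protocols, a class that contains the protocol of \cite{ACMS23}, and no in general. Security $n^{5/3}$ is possible, up to logarithmic factors, for any fixed number of parties. The statements are in \cref{sec:results}.

A related query model appears in the work of Sheffield, Vassilevska Williams and Xi \cite{SVX26} on triangle problems. They model a black-box reduction as an algorithm querying an unknown uniform hypergraph, where each query has a cost. They then prove lower bounds by comparing the entropy the algorithm needs with the entropy it can pay for, often after giving it extra information for free. Our attack on one-phase protocols uses an entropy comparison in the same spirit. It also shows which queries are too cheap in such protocols, and our protocol makes those queries expensive. \Cref{sec:priced} describes our query model and \cref{sec:overview} outlines the proofs.

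\section{Main results for key exchange}\label{sec:results}

\subsection{Improving on the generalized Merkle protocol}

Our main theorem is unconditional, and its constants do not depend on $K$.

\begin{theorem}\label{thm:main}
Let $K\ge3$, let $q=2^b$, and let $5b\le\lambda\le q^2/4$. Put $\delta=2K\lambda q^5 2^{-\lambda}$. There is a $K$-party NIKE with $\lambda$-bit keys such that:
\begin{enumerate}
\item every party makes $O((\lambda+Kb)q^3)$ queries;
\item the error is at most $\delta$;
\item every eavesdropper making $Q$ queries has advantage at most $10Q/q^5+\delta$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For every fixed $K\ge3$ there is a $K$-party NIKE with negligible error, oracle outputs of $O(\log^2 n)$ bits, at most $n$ queries per party and running time $\widetilde O(n)$, against which constant advantage requires $\Omega(n^{5/3}/\log^{10/3}n)$ queries. For $K=n^{o(1)}$, there is a protocol with $n$ queries per party against which constant advantage requires $n^{5/3-o(1)}$ queries.
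\end{corollary}

The previous exponents were $3/2$ for three parties and $4/3$ for four, and they tended to $1$ as $K$ grew.

\subsection{Protocols that stop querying after the broadcast}

The parties in \cref{thm:main} work hard after they see the messages. It is natural to ask whether they must.

\begin{center}
{\em Question 2: Can a one-phase protocol improve on the exponent $K/(K-1)$?}
\end{center}

It cannot. Below, $h$ is the binary entropy function.

\begin{theorem}\label{thm:attack}
Consider a one-phase $K$-party NIKE with $K\ge 2$, at most $n$ queries per party, $L$-bit keys and error at most $\eta\le1/2$. For every integer $t\ge1$ there is an eavesdropper who makes at most $K(t-1)n$ queries and outputs the key of party $0$ with probability at least
\[
1-\frac{Kn\lambda}{t^{K-1}}-h(\eta)-(L+t^{K-1})\eta .
\]
\end{theorem}

\begin{corollary}\label{cor:attack}
Fix $K$. If a one-phase protocol has error $o(1/(n\lambda+L))$, then its key can be recovered with probability $0.9-o(1)$ using $O(n^{K/(K-1)}\lambda^{1/(K-1)})$ queries.
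\end{corollary}

For polylogarithmic $\lambda$, this matches \cite{ACMS23} up to logarithmic factors. As in \cite{IR89,BM09}, the attack is efficient in queries but not necessarily in time.

\section{Main results for priced queries}\label{sec:priced}

\subsection{Locks and mergers}

Our protocol is built on a directed graph whose nodes hold keys. Whoever knows the key at the tail of an edge can learn the key at its head. Some edges carry a \emph{lock}. Such an edge cannot be followed, and its head is not even known, until the lock has been opened. Opening a lock has a price, and one lock may guard many edges.

We need a graph that merges two identities into a third. Anyone should be able to compute the name of the new identity. Its key should be available to the holder of either original key, and to nobody else.

\begin{definition}\label{def:merger}
A \defn{merger} of depth $b$ over a set of \defn{names} consists of nodes, edges and locks, with the following structure.
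\begin{itemize}
\item For every name $i$ there are input nodes $\inn_0(i),\inn_1(i)$ and an output node $\out(i)$. No edge enters an input or leaves an output.
\item The locks are divided into levels $1,\dots,b$. An \defn{assignment} $g$ gives each lock $e$ a name $g(e)$, its \defn{value}.
\item Every edge has a fixed tail and carries at most one lock. Its head depends on $g$ only through the value of that lock.
\item Every pair of names $(i_0,i_1)$ has a \defn{trace} $e_1,\dots,e_b$. Here $e_\ell$ is a lock of level $\ell$, determined by $i_0,i_1,g(e_1),\dots,g(e_{\ell-1})$. The \defn{merged name} is $g(e_b)$.
\item The pair and the values on its trace determine a set of \defn{active} nodes. The active inputs are exactly $\inn_0(i_0)$ and $\inn_1(i_1)$. The only active output is $\out(g(e_b))$.
\end{itemize}
A lock $e\neq e_\ell$ of level $\ell$ is \defn{colliding} if $g(e)=g(e_\ell)$. We require two properties, for all $g,i_0,i_1$.
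\begin{enumerate}
\item \emph{Reachability.} From each active input there is a path of at most $b+1$ edges to the active output, using only locks of the trace.
\item \emph{Isolation.} Every edge from an inactive node to an active node carries a colliding lock.
\end{enumerate}
\end{definition}

\subsection{Results}

With $m$ names there is an obvious merger of depth one. It has a lock for every pair $(i_0,i_1)$, which guards the two edges from $\inn_0(i_0)$ and $\inn_1(i_1)$ to $\out(g(i_0,i_1))$. It has $2m^2$ edges. We reduce this to $O(m^{3/2})$.

\begin{theorem}\label{thm:merger}
For every $q=2^b$ there is an explicit merger of depth $b$ with $q^2$ names, $4bq^2$ locks and fewer than $10q^3$ edges.
\end{theorem}

\subsection{Interpretation in terms of key exchange}

Let $g$ be uniformly random. Each lock off the trace is then colliding with probability $1/m$. By isolation, someone who knows every inactive key must still open about $m$ locks before learning an active one. An honest party opens only the $b$ locks of the trace.

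A random oracle lets a party create a lock with $O(1)$ queries and set its price to roughly $n$ queries. If that party can afford to publish the whole merger, the security is therefore about $nm$. The obvious merger allows $m\approx n^{1/2}$, and \cref{thm:merger} allows $m\approx n^{2/3}$.

\section{Technical overview}\label{sec:overview}

\subsection{Proof ideas}

\textbf{The attack.} Take $t$ independent copies of each party, all using the same oracle. Any choice of one copy per party is a valid session. The sessions are thus the hyperedges of a complete $K$-partite $K$-uniform hypergraph, and each hyperedge is labeled by its key. Given the messages, the $t^K$ labels carry little more than $Ktn\lambda$ bits of entropy, the total length of the oracle's answers. Once $t^{K-1}\gg n\lambda$, a typical label is determined by the others. Eve simulates every copy except the real ones, and so learns every label except the real one.

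\medskip
\textbf{Charging for hyperedges.} This attack works because Eve pays for vertices. After she simulates one copy, the labels of all $t^{K-1}$ hyperedges through it are free. We want her to pay about $n$ queries for each \emph{hyperedge}. Then it is harmless that the labels are dependent, provided the few she can afford say nothing about the real one.

One party acts as a dealer. Through a Merkle exchange, each other party obtains the key of one random name out of $m$ prepared by the dealer. The name is public, but finding its key costs Eve about $nm$ queries. The dealer also publishes a chain of $K-2$ mergers, which combine these names one at a time. The key of the last merged name is the shared key. Each merger outputs names from a set of the same size $m$, so nothing is lost along the chain.

\medskip
\textbf{A smaller merger.} We compute the merged name by an iterated hash that reads the two names in parallel. A party following its own path must remember the chaining value and the unread part of \emph{its own} name. It need not remember the other name, which is public.

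Suppose $\ell$ bits of each name have been read. Storing these bits uncompressed gives $4^\ell\cdot m/2^\ell$ states and creates no collisions. Once $4^\ell=m$, the chaining value is long enough to be compressed safely, since hitting a given value then takes about $m$ attempts. From there on there are $m\cdot m/2^\ell$ states. The number of states peaks at the changeover, where it is $m^{3/2}$.

\subsection{Structure of the paper}

\Cref{sec:prelim} collects the tools we use. \Cref{sec:attack} proves \cref{thm:attack}, \cref{sec:merger} proves \cref{thm:merger}, and \cref{sec:protocol} proves \cref{thm:main}.

\subsection{Background and related work}

The closest earlier work is \cite{ACMS23}. Besides the random oracle protocol, it gives a four-party NIKE with quadratic security in Shoup's generic group model, and a quadratic attack on three-party protocols in Maurer's model. Bauer, Couteau and Sadeghi \cite{BCS24} obtain quadratic security for four parties from strong assumptions on pseudorandom generators and the Diffie--Hellman problem. Wang, Su and Pan \cite{WSP24} construct multi-party NIKE against adversaries with bounded parallel time, time or storage. None of these improves the exponent obtainable from a random oracle alone.

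Several of our ingredients are classical. The locks, and the exchange that hands out names, are Merkle's puzzles \cite{Mer78}. A dealer who enables non-interactive key agreement is the subject of key predistribution \cite{Blo84,BDH92,LM93}. The count behind \cref{thm:attack} is related to the entropy lower bound of Blundo et al.\ \cite{BDH92} for conference keys, where there is no oracle. Encrypting keys along the edges of a graph is standard in group key management \cite{WGL98}, as is combining users two at a time \cite{KPT00}. The iterated hash follows Merkle and Damg{\aa}rd \cite{Mer89,Dam89}. The new steps are to put the dealer's tables behind puzzles that are solved \emph{after} the broadcast, and the merger of \cref{thm:merger}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, take logarithms in base $2$, and use $H$ and $I$ for entropy and mutual information. Oracle inputs are tuples under a fixed injective encoding.

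We use three standard facts. First, if $Y$ is an $L$-bit string and $\Pr[Y\ne Y']\le\eta\le1/2$, then $H(Y\mid Y')\le h(\eta)+\eta L$ (Fano's inequality). Second, the most likely value of $Y$ given $Z$ is correct with probability at least $2^{-H(Y\mid Z)}\ge1-H(Y\mid Z)$. Third, suppose two jointly distributed oracles agree outside a set $B$. Then an algorithm's acceptance probabilities with the two differ by at most the probability that it queries $B$ when run with the second \cite{BR06}.

The next lemma converts oracle queries into priced queries.

\begin{lemma}\label{lem:price}
Let $(z_e)_e$ be uniform in $[R]$, independent of each other and of all other randomness. An algorithm makes at most $Q$ oracle queries, each of which \emph{names} at most one pair $(e,z)$. Assume that for every $e$, once all randomness other than $z_e$ is fixed, the algorithm's input is fixed and the oracle agrees with a fixed default oracle on every query that does not name $(e,z_e)$. Say that $e$ is \defn{opened} if some query names $(e,z_e)$. Then the expected number of opened $e$ is at most $2Q/R$.
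\end{lemma}
\begin{proof}
Fix $e$ and all randomness other than $z_e$. Run the algorithm with the default oracle, and let $z^1,\dots,z^k$ be the distinct values it names together with $e$, in order. The true run is the same until it first names $(e,z_e)$. Hence $e$ is opened with probability $k/R$.

Let $T_e$ be the number of distinct values named with $e$ in the true run. That run tries $z^j$ whenever $z_e\notin\{z^1,\dots,z^{j-1}\}$. Since $k\le R$,
\[
\E[T_e]\ge\sum_{j=1}^k\Big(1-\frac{j-1}{R}\Big)\ge\frac k2 .
\]
Averaging over the fixed randomness gives $\Pr[e\text{ is opened}]\le2\E[T_e]/R$. Finally, $\sum_eT_e\le Q$.
\end{proof}

\section{An optimal attack on one-phase protocols}\label{sec:attack}

Run the first phase of $t$ copies of each of the parties $0,\dots,K-1$, with independent coins and the same oracle $\Or$. Let $V$ be the list of all their views (coins and oracle answers), and let $M$ be the list of all their messages. For $\sigma=(\sigma_0,\dots,\sigma_{K-1})\in[t]^K$, session $\sigma$ consists of copy $\sigma_j$ of party $j$, for each $j$. Each session is distributed as an honest execution.

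Let $M_\sigma$ be the messages of session $\sigma$, and let $Y_\sigma$ be the key that party $0$ outputs in it. Write $Y=(Y_\sigma)_\sigma$, and write $Y_{-\sigma}$ for all the keys except $Y_\sigma$. Because the protocol is one-phase, $(Y,M)$ is a function of $V$.

\begin{lemma}\label{lem:entropy}
For every $\sigma$,
\[
H(Y_\sigma\mid Y_{-\sigma},M)\le \frac{Kn\lambda}{t^{K-1}}+h(\eta)+\eta L .
\]
\end{lemma}
\begin{proof}
We bound both terms of $H(Y\mid M)=I(Y;\Or\mid M)+H(Y\mid\Or,M)$.

The coins are independent of $\Or$, and $V$ contains at most $Ktn$ answers of $\lambda$ bits each. Therefore
\[
I(Y;\Or\mid M)\le I(Y,M;\Or)\le I(V;\Or)\le Ktn\lambda .
\]

Given $\Or$, the views in a session are independent. Each message is a function of one view, so the views remain independent given $(\Or,M_\sigma)$. Let $\kappa_\sigma$ be a most likely value of $Y_\sigma$ given $(\Or,M_\sigma)$. By independence, the conditional probability that parties $0$ and $1$ agree is at most the conditional probability that $Y_\sigma=\kappa_\sigma$. Hence $\Pr[Y_\sigma\neq\kappa_\sigma]\le\eta$, and Fano's inequality gives
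\[
H(Y\mid\Or,M)\le\sum_\sigma H(Y_\sigma\mid\kappa_\sigma)\le t^K(h(\eta)+\eta L).
\]

By the chain rule, $\sum_\sigma H(Y_\sigma\mid Y_{-\sigma},M)\le H(Y\mid M)$. The copies of each party are exchangeable, so the $t^K$ summands are equal. Dividing by $t^K$ proves the lemma.
\end{proof}

\begin{proof}[Proof of \cref{thm:attack}]
Eve regards the real parties as session $\sigma^*=(1,\dots,1)$. She simulates the other $K(t-1)$ copies, using at most $K(t-1)n$ queries, and now knows $M$.

If $\sigma_0\neq1$, she computes $Y_\sigma$ exactly. There are fewer than $t^{K-1}$ other sessions $\sigma\ne\sigma^*$. Each contains a simulated copy, and she uses the key of the first such copy in place of $Y_\sigma$. None of this needs further queries. By a union bound, she obtains $Y_{-\sigma^*}$ correctly except with probability $t^{K-1}\eta$.

She outputs the most likely value of $Y_{\sigma^*}$ given $M$ and her version of $Y_{-\sigma^*}$. With the true $Y_{-\sigma^*}$, this rule errs with probability at most $H(Y_{\sigma^*}\mid Y_{-\sigma^*},M)$. \Cref{lem:entropy} finishes the proof.
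\end{proof}

\subsection{Interpretation in terms of key exchange}

Take $t=\lceil(10Kn\lambda)^{1/(K-1)}\rceil$. Then $Kn\lambda/t^{K-1}\le1/10$, and $t^{K-1}=O(n\lambda)$ for fixed $K$. This gives \cref{cor:attack}. The proof used the one-phase assumption to get each $Y_\sigma$ from the first-phase views at no further cost. That is the step our protocol defeats.

\section{A merger with \texorpdfstring{$O(m^{3/2})$}{O(m\^{}(3/2))} edges}\label{sec:merger}

\begin{proof}[Proof of \cref{thm:merger}]
The names are the strings in $\bits^{2b}$, and juxtaposition denotes concatenation. The locks of level $\ell\in[b]$ are the tuples
\[
e=(\ell,c,\alpha_0,\alpha_1),\qquad c\in\bits^{2b},\quad\alpha_0,\alpha_1\in\bits .
\]
Besides the inputs and outputs, there is a node $(s,\ell,c,v)$ for every side $s\in\bits$, level $0\le\ell<b$, chaining value $c\in\bits^{2b}$ and unread string $v\in\bits^{b-\ell}$. For both sides $s$, we let $(s,b,c,\varnothing)$ denote $\out(c)$. There are two kinds of edges.
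\begin{itemize}
\item For all $s\in\bits$ and $p_0,p_1,v\in\bits^b$, there is an edge with no lock,
\[
\inn_s(p_sv)\longrightarrow(s,0,p_0p_1,v).
\]
\item For every lock $e=(\ell,c,\alpha_0,\alpha_1)$, side $s$ and $v\in\bits^{b-\ell}$, there is an edge with lock $e$,
\[
(s,\ell-1,c,\alpha_sv)\longrightarrow(s,\ell,g(e),v).
\]
\end{itemize}
There are $4bq^2$ locks and $2q^3$ edges of the first kind. The number of edges of the second kind is $\sum_{\ell=1}^b4q^2\cdot2\cdot2^{b-\ell}<8q^3$.

Given $(i_0,i_1)$, write $i_s=p_sw_s$ with $p_s,w_s\in\bits^b$. Let $w_s[\ell]$ be the $\ell$th bit of $w_s$, and let $w_s^{>\ell}$ consist of the bits after it. The trace is defined by
\[
c_0=p_0p_1,\qquad e_\ell=(\ell,c_{\ell-1},w_0[\ell],w_1[\ell]),\qquad c_\ell=g(e_\ell).
\]
The active nodes are $\inn_s(i_s)$ and $(s,\ell,c_\ell,w_s^{>\ell})$, for $s\in\bits$ and $0\le\ell\le b$.

\emph{Reachability.} The active nodes of side $s$ form a path from $\inn_s(i_s)$ to $\out(c_b)$. Its first edge has no lock, and the others carry $e_1,\dots,e_b$.

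\emph{Isolation.} The only edge into the active node $(s,0,p_0p_1,w_s)$ comes from $\inn_s(p_sw_s)$, which is active. Now take an edge on side $s$ with a lock $e$ of level $\ell$, and suppose its head is active. Then $g(e)=c_\ell$ and $v=w_s^{>\ell}$. If $e\ne e_\ell$, the lock is colliding. If $e=e_\ell$, the tail is $(s,\ell-1,c_{\ell-1},w_s^{>\ell-1})$, which is active.
\end{proof}

\section{The protocol}\label{sec:protocol}

Set
\[
m=q^2,\qquad R=q^3,\qquad N=mR=q^5,\qquad S=\lambda R .
\]
Party $0$ is the \emph{dealer}, and parties $1,\dots,K-1$ are the \emph{users}.

Take copies of the merger of \cref{thm:merger}, numbered $2,\dots,K-1$, with disjoint sets of locks. For $u\ge3$ and every name $i$, identify $\inn_0(i)$ of copy $u$ with $\out(i)$ of copy $u-1$. Let $\mathrm{src}(1,i)$ be $\inn_0(i)$ of copy $2$. For $u\ge2$, let $\mathrm{src}(u,i)$ be $\inn_1(i)$ of copy $u$. Each edge $f$ has a label that identifies its tail and its lock and does not depend on $g$.

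Suppose the users have names $i_1,\dots,i_{K-1}$. Put $a_1=i_1$, and let $a_u$ be the merged name of $(a_{u-1},i_u)$ in copy $u$. A node is \emph{active} if it is active in a copy containing it; the two copies containing a shared node agree on this. The \emph{final node} is $\out(a_{K-1})$ of the last copy.

\subsection{Description and correctness}

\textbf{The dealer's message.} The dealer chooses a uniform key $k(v)\in\bits^\lambda$ for every node $v$, and does the following.
\begin{enumerate}
\item For every user $u$, choose uniformly a tuple of distinct points $x_{u,i}\in[N]$, one for each name $i$. For each $i$, publish
\[
\Or(\mathsf{id},u,x_{u,i})\qquad\text{and}\qquad k(\mathrm{src}(u,i))\oplus\Or(\mathsf{key},u,x_{u,i}).
\]
\item For every lock $e$, choose $z_e\in[R]$ uniformly and publish $\Or(\mathsf{tag},e,z_e)$. Let $g(e)$ be the first $2b$ bits of $\Or(\mathsf{val},e,z_e)$. This value is not published.
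\item For every edge $f$, let $z_f=z_e$ if $f$ carries the lock $e$, and $z_f=0$ if it carries none. Publish
\[
k(\mathrm{head}(f))\oplus\Or(\mathsf{pad},f,z_f,k(\mathrm{tail}(f))).
\]
\end{enumerate}
We call the published $\mathsf{id}$ and $\mathsf{tag}$ values \emph{tags}, and the other strings \emph{ciphertexts}.

\medskip
\textbf{A user's message.} User $u$ chooses uniformly a tuple of distinct points $y_{u,1},\dots,y_{u,S}\in[N]$, and publishes the tags $\Or(\mathsf{id},u,y_{u,j})$.

\medskip
\textbf{Deriving the key.} The name of user $u$ is the first $i$ such that the dealer's tag for $(u,i)$ appears in $u$'s message. If some user has no name, all parties output the zero string. Otherwise, the dealer outputs the key of the final node.

Each user computes the traces in copies $2,\dots,K-1$, in order. To open a lock $e$, the user searches $[R]$ for a value matching its tag, and then computes $g(e)$. User $u$ also holds the point whose tag determined its name $i_u$, and so can decrypt $k(\mathrm{src}(u,i_u))$. By reachability, it can then decrypt along a path to the final node, whose key it outputs.

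\medskip
For the analysis, the \defn{true name} of $u$ is the first $i$ with $x_{u,i}\in\{y_{u,1},\dots,y_{u,S}\}$. When all true names exist, traces and active nodes refer to them, and $k^*$ is the key of the final node. Otherwise $k^*$ is an independent uniform string.

\begin{lemma}\label{lem:correct}
Every party makes $O((\lambda+Kb)q^3)$ queries. With probability at least $1-\delta$, all parties output $k^*$.
\end{lemma}
\begin{proof}
The dealer makes at most $2Km+K(8bq^2+10q^3)=O(Kq^3)$ queries. A user makes $S=\lambda q^3$ queries in the first phase. In the second it opens $(K-2)b$ locks, at $R+1$ queries each, and makes $O(Kb)$ decryptions.

All parties output $k^*$ unless one of three events occurs.
\begin{itemize}
\item Some user has no true name. This has probability at most $K(1-S/N)^m\le Ke^{-\lambda}$.
\item Two different points $x_{u,i}\neq y_{u,j}$ have the same tag. This has probability at most $KmS2^{-\lambda}$.
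\item For a lock $e$ on a trace, some $z\ne z_e$ matches the tag. The traces are independent of the oracle's values on $\mathsf{tag}$ inputs, so this has probability at most $KbR2^{-\lambda}$.
\end{itemize}
The sum is at most $K(1+\lambda q^5+bq^3)2^{-\lambda}\le\delta$.
\end{proof}

\subsection{Security}

We move to an experiment in which the oracle is independent of every active key. Nothing in the argument asks the inactive keys to stay secret.

\begin{lemma}\label{lem:secure}
An eavesdropper who sees the messages and makes $Q$ queries distinguishes $k^*$ from a uniform string with advantage at most $10Q/q^5$.
\end{lemma}
\begin{proof}
Fix Eve's coins. Condition on the \emph{pattern}, that is, the set of triples $(u,i,j)$ with $x_{u,i}=y_{u,j}$. The pattern determines the true names. If one of them does not exist, Eve has advantage $0$, so assume they all exist. Call them $i_u$, and write $x_u^*=x_{u,i_u}$.

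\medskip
\emph{Sampling the real experiment.} We generate it in the following order.
\begin{enumerate}
\item Sample the points subject to the pattern. Sample all $z_e$ and all node keys.
\item Go through the copies and their levels in order. At each level, the earlier values determine the lock $e^*$ on the trace. Give it a uniform value $c$, and set $g(e^*)=g'(e^*)=c$. For every other lock $e$ of that level, choose $g'(e)$ uniformly among the names other than $c$, and independently \emph{flag} $e$ with probability $1/m$. Set $g(e)=c$ if $e$ is flagged, and $g(e)=g'(e)$ otherwise.
\item Sample all tags and ciphertexts uniformly and independently, except that the two tags of a point $x_{u,i}=y_{u,j}$ are equal.
\item Sample an independent random function $\Or_0$. Obtain $\Or$ by reprogramming $\Or_0$ at the inputs queried in the first phase, as follows. An $\mathsf{id}$ or $\mathsf{tag}$ input returns its tag. A $\mathsf{key}$ or $\mathsf{pad}$ input returns its ciphertext XORed with the key being encrypted. At $(\mathsf{val},e,z_e)$, the first $2b$ bits are replaced by $g(e)$.
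\end{enumerate}
In step ii), the values of $g$ are uniform and independent. The reprogrammed inputs are distinct, and given the parties' coins their new values are uniform and independent. The parties, run with $\Or$, send exactly the strings from step iii). So the messages, $\Or$ and $k^*$ have their real joint distribution.

\medskip
\emph{The ideal oracle.} Define $\Or'$ as in step iv), with three changes.
\begin{enumerate}[label=(\alph*)]
\item Do not reprogram $(\mathsf{id},u,x_u^*)$ or $(\mathsf{key},u,x_u^*)$, for any $u$.
\item Do not reprogram the $\mathsf{pad}$ input of any edge whose tail is active.
\item Use $g'$ in place of $g$, both at $\mathsf{val}$ inputs and to determine the heads of edges.
\end{enumerate}
The assignments $g$ and $g'$ agree on the traces, so they have the same active nodes. Under $g'$ no lock is colliding. By isolation, every edge with an inactive tail then has an inactive head. Also, $\mathrm{src}(u,i)$ is inactive for $i\neq i_u$. It follows that the messages and $\Or'$ are constructed without using the active keys, the flags, or the points $x_u^*$.

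In particular, Eve has advantage exactly $0$ when her oracle is $\Or'$.

\medskip
\emph{Where the oracles differ.} The oracles $\Or$ and $\Or'$ can differ only at three types of inputs, corresponding to the three changes. We bound the probability that Eve queries each type when she runs with $\Or'$. The bounds hold whether her challenge is $k^*$ or a uniform string.

\begin{enumerate}[label=(\alph*)]
\item \emph{The inputs $(\mathsf{id},u,x_u^*)$ and $(\mathsf{key},u,x_u^*)$.} Condition on everything except the points $x_1^*,\dots,x_{K-1}^*$. This fixes Eve's run. By symmetry, $x_u^*$ is uniform over the elements of $[N]$ that differ from all the other points $x_{u,i}$ and $y_{u,j}$. There are at least $N-m-S\ge N/2$ such elements, because $\lambda\le q^2/4$. Each query concerns at most one $u$, so the probability is at most $2Q/N$.

\item \emph{The $\mathsf{pad}$ inputs of edges with an active tail.} Such an input contains the key of the tail identified by its edge label. The final node is not a tail, so that key is independent of Eve's run, including her challenge. The probability is at most $Q2^{-\lambda}$.

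\item \emph{The $\mathsf{val}$ and $\mathsf{pad}$ inputs that contain $z_e$ for a flagged lock $e$.} Say that the queries $(\mathsf{tag},e,z)$ and $(\mathsf{val},e,z)$ name $(e,z)$, and that $(\mathsf{pad},f,z,k)$ does too when $f$ carries $e$. The messages and the challenge do not depend on $z_e$. Moreover, $z_e$ enters $\Or'$ only through reprogrammed inputs that name $(e,z_e)$. So \cref{lem:price} applies, with the default oracle for $e$ obtained by omitting that reprogramming. Eve opens at most $2Q/R$ locks in expectation. The flags are independent of her run and of the $z_e$, so she opens a flagged lock with probability at most $2Q/(mR)$.
\end{enumerate}

Since $N=mR=q^5$ and $\lambda\ge5b$, the three bounds add up to at most $5Q/q^5$. Replacing $\Or'$ by $\Or$ therefore changes her acceptance probability by at most $5Q/q^5$ for each of the two challenges. Her advantage with $\Or$ is at most $10Q/q^5$.
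\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Parts i) and ii) are \cref{lem:correct}. By the same lemma, the dealer's output differs from $k^*$ with probability at most $\delta$. Together with \cref{lem:secure}, this gives part iii).
\end{proof}

\subsection{Interpretation in terms of key exchange}

For \cref{cor:main}, take $\lambda=b^2$, and let $b$ be as large as a budget of $n$ queries allows. For fixed $K$ we get $q^3=\Theta(n/\log^2n)$, so $q^5=\Theta(n^{5/3}/\log^{10/3}n)$ and $\delta$ is negligible. The graph has $O(q^3)$ nodes and edges, and the names are found by sorting the tags. Hence the running time and message length are $\widetilde O(n)$. For $K=n^{o(1)}$, the same choice gives $q^3=n^{1-o(1)}$, and $\delta$ is still negligible.

The size of the merger is what limits the exponent. A merger with $m$ names, polylogarithmic depth, and $m^{1+\gamma}$ edges and locks would give exponent $1+1/(1+\gamma)$ by the same proof. We have obtained $\gamma=1/2$. We do not know whether a smaller $\gamma$ is possible, or whether some attack beats $n^2$ on all three-party protocols.

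\end{document}
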